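\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\def\cO{{\mathcal O}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\bZ{{\mathbb Z}}
\def\bQ{{\mathbb Q}}
\def\bR{{\mathbb R}}
\def\bC{{\mathbb C}}
\def\bA{{\mathbb A}}
\def\bG{{\mathbf G}}
\def\oG{\overline{\mathbf G}}
\def\oGamma{\overline\Gamma}
\def\tg{\tilde g}
\def\hh{\tilde h}
\def\ms{\medskip}
\def\ni{\noindent}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{conj}{Conjecture}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{main}{Main Theorem}

\begin{document}

\title[Exceptional collections on thirty fake projective planes]{Exceptional collections on thirty fake projective planes: a short proof}
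\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of the theorem of Lai and Yeung that, on $30$ specified fake projective planes $M$, some cubic root $L$ of $K_M$ yields an exceptional collection $\cO_M,-L,-2L$. Their classification of configurations of curves is replaced by a Galois symmetry and one $3\times3$ determinant. The proof also corrects one clause of their statement. On $24$ of the surfaces $L$ is $\Aut(M)$-invariant, as they assert. On the other six no cubic root is invariant, but every cubic root yields an exceptional collection.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{Sec1}

\ni{\bf 1.1} Let $M$ be a fake projective plane, that is, a smooth compact complex surface other than $P^2_\bC$ with Betti numbers $1,0,1,0,1$. Then $K_M$ is ample, $K_M^2=9$, $p_g=q=0$, and $M$ is a quotient of the ball $B^2_\bC$. By Prasad--Yeung \cite{PY} and Cartwright--Steger \cite{CS}, these surfaces form $50$ complex conjugate pairs, distributed over $28$ classes. By a \emph{cubic root} on $M$ we mean a line bundle $L$ with $3L=K_M$ in $\Pic(M)$.

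\ms

\ni{\bf 1.2} Objects $E_1,\dots,E_r$ of the bounded derived category $\cD^b(M)$ form an exceptional collection if $\Ext^\bullet(E_i,E_i)=\bC$ and $\Ext^\bullet(E_j,E_i)=0$ for $j>i$. For surfaces, a conjecture of Galkin, Katzarkov, Mellit and Shinder \cite{GKMS15} reads as follows.

\begin{conj}\label{conj}
If $K_M$ is divisible by $3$, then $\cO_M,-L,-2L$ is an exceptional collection for some cubic root $L$.
\end{conj}

The conjecture was proved for $|\Aut(M)|=21$ in \cite{GKMS15}, for $|\Aut(M)|\geq9$ by Keum \cite{K2}, and for three $2$-adically uniformized planes by Fakhruddin \cite{F}. Galkin, Karzhemanov and Shinder \cite{GKS} gave short proofs for $|\Aut(M)|\geq 9$. The Main Theorem of Lai and Yeung \cite{LY} covers the $15$ pairs in Table \ref{Tab}. Its difficult part concerns the nine pairs with $\Aut(M)=C_3$, for which we know of no other treatment. We prove that theorem in the following form.

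\begin{main}
Every fake projective plane $M$ in Table \ref{Tab} has a cubic root $L$ such that $\cO_M,-L,-2L$ is an exceptional collection in $\cD^b(M)$. Moreover:
\begin{enumerate}
\item[$(a)$] In rows $1$--$12$, this $L$ is $\Aut(M)$-invariant.
\item[$(b)$] In rows $13$--$15$, there are three cubic roots, each of them gives an exceptional collection, and $\Aut(M)$ permutes them cyclically.
\end{enumerate}
\end{main}

\begin{table}[ht]
\caption{The fifteen pairs}\label{Tab}
{\small
$\begin{array}{|c|l|c|c|c|}
\hline
\mbox{row}&M&[\oGamma:\Pi]&\Aut(M)&\HH_1(M,\bZ)\\ \hline\hline
1&(a=7,p=2,\emptyset,D_32_7)&21&C_7:C_3&C_2^4\\
2&(a=7,p=2,\{7\},D_32_7)&21&C_7:C_3&C_2^3\\
3&(\cC_{20},\{v_2\},\emptyset,D_32_7)&21&C_7:C_3&C_2^6\\ \hline
4&(\cC_2,p=2,\emptyset,d_3D_3)&9&C_3\times C_3&C_2\times C_7\\
5&(\cC_2,p=2,\{3\},d_3D_3)&9&C_3\times C_3&C_7\\
6&(\cC_{18},p=3,\emptyset,d_3D_3)&9&C_3\times C_3&C_2^2\times C_{13}\\ \hline
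7&(a=15,p=2,\{3,5\},D_3)&3&C_3&C_3\times C_7\\
8&(a=15,p=2,\{3,5\},3_3)&3&C_3&C_2^2\times C_3\\
9&(a=15,p=2,\{3,5\},(D3)_3)&3&C_3&C_3\\ \hline
10&(a=15,p=2,\{3\},D_3)&3&C_3&C_2\times C_3\times C_7\\
11&(a=15,p=2,\{3\},3_3)&3&C_3&C_2^3\times C_3\\
12&(a=15,p=2,\{3\},(D3)_3)&3&C_3&C_2\times C_3\\ \hline
13&(\cC_2,p=2,\emptyset,D_3X_3)&9&C_3&C_2\times C_7\times C_9\\
14&(\cC_2,p=2,\emptyset,(dD)_3X_3)&9&C_3&C_2\times C_9\\
15&(\cC_2,p=2,\emptyset,(d^2D)_3X_3)&9&C_3&C_2\times C_9\\ \hline
\end{array}$}
\end{table}

This departs from \cite{LY} in one respect. There $L$ is asserted to be invariant in rows $13$--$15$ as well, on the basis of \cite[Lemma 2$(b)$]{LY}. Part $(b)$ shows that this clause is false, and it gives the exceptional collection for all three roots instead. Thus Conjecture \ref{conj} holds for all $30$ surfaces. The application to $H$-phantoms in \cite[Corollary 1]{LY} does not use invariance and is unaffected.

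\ms

\ni{\bf 1.3} What has to be shown is $\HH^0(M,2L)=0$. As in \cite{GKMS15,K2}, we multiply sections of $2L$ and work in the three-dimensional space $\HH^0(M,4L)$. Two new statements deal with $\Aut(M)=C_3$.

Put $\omega=e^{2\pi i/3}$. By a \emph{Galois symmetry} of a complex projective variety $S$ we mean an automorphism of the underlying scheme whose action on the field of constants $\HH^0(S,\cO_S)=\bC$ sends $\omega$ to $\omega^2$.

\begin{theo}\label{A}
Let $M$ be a fake projective plane with an automorphism $g$ of order $3$ and with exactly three cubic roots, all $g$-invariant. If some Galois symmetry of $M$ commutes with $g$, then $\HH^0(M,2L)=0$ for at least one cubic root $L$.
\end{theo}

\begin{theo}\label{B}
Let $M_0$ be a fake projective plane with $\Aut(M_0)=C_3\times C_3$ and no $3$-torsion in $\HH_1(M_0,\bZ)$, and let $L_0$ be its cubic root. Let $\pi:X\to M_0$ be a connected \'etale cover of degree $3$ to which the action of $\Aut(M_0)$ lifts. Then $\HH^0(X,2\pi^*L_0)=0$.
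\end{theo}

Theorem \ref{A} applies to rows $7$--$12$, because these surfaces come from Shimura varieties over $\bQ(\sqrt{-15})$, a field not containing $\omega$. Theorem \ref{B} applies to rows $13$--$15$, because these surfaces share a triple cover with row $4$. We need no analysis of singularities or intersections of invariant curves, no resolution of a quotient, no fibration and no Schwarz lemma. No result of \cite{LY} is used. The one tool that we add is the standard theory of canonical models, used once to produce a Galois symmetry.

Several ideas are borrowed. Playing the three cubic roots against each other is the strategy of \cite{LY}. The arguments for rows $1$--$6$, including Lemma \ref{weights}, are those of \cite{GKMS15,GKS}, and are reproduced for completeness. The Hodge-theoretic step of Lemma \ref{common} is from \cite[\S\S1--2]{GKS}, and Lemma \ref{split} is a variant of \cite[Proposition 10.3]{PY}. The coverings within the class of row $4$ were found by Cartwright and Steger and exploited by Borisov and Fatighenti \cite[\S6]{BF}. Galois conjugation of fake projective planes appears, for other purposes, in \cite{S,BM}.

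\ms

\ni{\bf Organization.} Section \ref{Sec2} lists the quoted results and the basic properties of cubic roots. Sections \ref{Sec3} and \ref{Sec4} treat rows $1$--$6$. Theorem \ref{A} is proved in Section \ref{Sec5} and applied to rows $7$--$12$ in Section \ref{Sec6}. Section \ref{Sec7} proves Theorem \ref{B} and treats rows $13$--$15$.

\ms

\ni{\bf Notation.} Line bundles are written additively, and $\sim$ is linear equivalence. We write $C_m$ for the cyclic group of order $m$, $C_7:C_3$ for the nonabelian group of order $21$, and $\mu_3=\{1,\omega,\omega^2\}$.

\section{Cubic roots on fake projective planes}\label{Sec2}

\ni{\bf 2.1} Apart from textbook results, we rely on the following three facts.

\ms

\ni(F1) \emph{Classification} (\cite[\S\S1.2--1.8]{PY}, \cite{CS}; see also \cite[Appendix]{GKMS13}). We have $M=B^2_\bC/\Pi$, where $\Pi$ lies in a maximal arithmetic lattice $\oGamma\subset{\rm PU}(2,1)$, and $\Aut(M)=N_{\oGamma}(\Pi)/\Pi$. The lattice $\oGamma$ depends only on the class of $M$, which is given by the first three entries of its name. The invariants of $M$ are as in Table \ref{Tab}.

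In rows $7$--$12$, the group $\HH_1(M/\Aut(M),\bZ)$ is $C_3$ or $C_6$, and $\oGamma\subset\oG(\bQ)$. Here $\bG$ is the special unitary group over $\bQ$ of a cubic division algebra $\mathfrak D$ with center $\ell=\bQ(\sqrt{-15})$ and an involution of the second kind, $\rho:\bG\to\oG$ is its adjoint quotient, and $\oG(\bR)={\rm PU}(2,1)$.

\ms

\ni(F2) \emph{Fixed points} (\cite{K1}). An automorphism of order $3$, resp.\ $7$, of a fake projective plane has exactly three fixed points. They are of type $\frac13(1,2)$, resp.\ $\frac17(1,5)$.

\ms

\ni(F3) \emph{Canonical models} (\cite[\S2.1, Theorem 2.6.3, Corollary 2.7.21]{D}). Let $\oG$ be as in (F1), let $\bA_f$ be the ring of finite ad\`eles of $\bQ$, and let $U\subset\oG(\bA_f)$ be a compact open subgroup. The Shimura variety
$${\rm Sh}_U=\oG(\bQ)\backslash\big(B^2_\bC\times\oG(\bA_f)/U\big)$$
has a model over its reflex field $\ell$. Its connected components are indexed by a finite quotient of the abelian group $\oG(\bA_f)/\rho(\bG(\bA_f))$, on which $\Aut(\bC/\ell)$ acts by translations.

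\ms

The Main Theorem holds for $M$ if and only if it holds for the complex conjugate surface. So we may fix one complex structure on the ball for each class.

\ms

\ni{\bf 2.2} The group $\Pic(M)=\HH^2(M,\bZ)$ has rank one, and its torsion is dual to $\HH_1(M,\bZ)$. Modulo torsion it is generated by an ample class $H$ with $H^2=1$, and $K_M-3H$ is torsion. Hence, if $\HH_1(M,\bZ)$ has no $3$-torsion, there is exactly one cubic root, necessarily $\Aut(M)$-invariant. This is the situation in rows $1$--$6$.

A line bundle $E$ of degree $d=E\cdot H$ has $\chi(E)=(d-1)(d-2)/2$. For a cubic root $L$, Kodaira vanishing shows that $4L$ has no higher cohomology, so $h^0(M,4L)=3$.

\begin{lemm}\label{basic}
Let $L$ be a cubic root.
\begin{enumerate}
\item[$(a)$] If $h^0(M,2L)=0$, then $\cO_M,-L,-2L$ is an exceptional collection.
\item[$(b)$] We have $h^0(M,2L)\leq2$. If equality holds, every member of $|4L|$ is a sum of two members of $|2L|$.
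\end{enumerate}
\end{lemm}

\ni{\bf Proof.} $(a)$ Line bundles are exceptional because $p_g=q=0$. It remains to see that $L$ and $2L$ have no cohomology. Both have $h^0=0$. As they are Serre dual, both have $h^2=0$. Then $\chi=0$ gives $h^1=0$.

$(b)$ Let $s,t\in\HH^0(M,2L)$ be linearly independent. Binary forms split into linear factors, so no nonzero form vanishes at $(s,t)$. Thus $s^2,st,t^2$ is a basis of $\HH^0(M,4L)$, and every section of $4L$ is a product of two linear forms in $s,t$. For $u\in\HH^0(M,2L)$, write $su=Q(s,t)$ and $tu=Q'(s,t)$. Then $tQ=sQ'$ as binary forms. Hence $s$ divides $Q$, and $u\in\langle s,t\rangle$.
\qed

\ms

\ni{\bf 2.3} Let $L$ be a cubic root invariant under an automorphism $g$, and fix an isomorphism $3L\cong K_M$. A \emph{lift} of $g$ is a fiberwise linear automorphism $\tg$ of $L$ which covers $g$ and induces the natural action on $K_M$. There are three lifts, and they differ by scalars in $\mu_3$. Lifts act on the ring $\bigoplus_k\HH^0(M,kL)$, a scalar $c$ acting by $c^k$ in degree $k$.

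At a fixed point $P$ of $g$, let $\lambda_P$ be the eigenvalue of $\tg$ on the fiber $L_P$. For $g$ of order $3$ or $7$, the holomorphic Lefschetz formula gives
\begin{equation}\label{Lef}
\tr\big(\tg\mid\HH^0(M,4L)\big)=\sum_{gP=P}\frac{\lambda_P^4}{\det(1-dg_P^{-1})}.
\end{equation}

\begin{lemm}\label{weights}
If $g$ has order $3$, then $\tg^3=1$, the three numbers $\lambda_P$ are distinct, and the eigenvalues of $\tg$ on $\HH^0(M,4L)$ are $1,\omega,\omega^2$.
\end{lemm}

\ni{\bf Proof.} By (F2), $g$ acts trivially on the fiber of $K_M$ at a fixed point $P$. So $\lambda_P^3=1$, and the scalar $\tg^3$ is $1$. The right side of \eqref{Lef} is $\frac13\sum\lambda_P$, of absolute value at most $1$. The left side is a sum of three elements of $\mu_3$. Such a sum vanishes if its terms are distinct, and otherwise has absolute value $\sqrt3$ or $3$. Hence both sides vanish, and both triples consist of distinct elements.
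\qed

\section{The case of $\Aut(M)=C_7:C_3$}\label{Sec3}

\begin{prop}\label{P21}
In rows $1$--$3$, the cubic root $L$ satisfies $\HH^0(M,2L)=0$.
\end{prop}

\ni{\bf Proof.} Let $g$ have order $7$, and let $\tg$ be its unique lift of order $7$. Since $g$ is conjugate to $g^2$, the lift $\tg$ is conjugate to $\tg^2$. So on each $\HH^0(M,kL)$ its eigenvalues other than $1$ come in triples $\zeta,\zeta^2,\zeta^4$.

Suppose $0\neq s\in\HH^0(M,2L)$. As $h^0(M,2L)\leq2$, the lift $\tg$ fixes $s$. It then fixes $s^2$, and so acts trivially on the three-dimensional space $\HH^0(M,4L)$. The left side of \eqref{Lef} is therefore $3$. On the right there are three terms. By (F2), each denominator has absolute value
$$|1-\zeta|\,|1-\zeta^5|=\frac{\sqrt7}{|1-\zeta^3|}>1$$
for some primitive $7$th root of unity $\zeta$. Since $|\lambda_P|=1$, this is a contradiction.
\qed

\section{The case of $\Aut(M)=C_3\times C_3$}\label{Sec4}

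\begin{prop}\label{P9}
Let $\Aut(M)=\langle g,h\rangle=C_3\times C_3$, and let $L$ be an invariant cubic root. Then the commutator of lifts $\tg,\hh$ is $\omega^{\pm1}$, and $\HH^0(M,2L)=0$.
\end{prop}

\ni{\bf Proof.} The commutator is a scalar $c\in\mu_3$. Suppose $c=1$. Then $h$ permutes the fixed points $P$ of $g$ and preserves $\lambda_P$, so it fixes each $P$ by Lemma \ref{weights}. Now $C_3\times C_3$ acts faithfully and diagonally on $T_PM$. Some element therefore acts as ${\rm diag}(1,\omega)$, contrary to (F2). Thus $c=\omega^{\pm1}$.

Put $n=h^0(M,2L)$. A commutator of linear maps has determinant $1$, so $c^{2n}=1$ and $3\mid n$. By Lemma \ref{basic}$(b)$, $n=0$.
\qed

\ms

With Lemma \ref{basic}$(a)$, Propositions \ref{P21} and \ref{P9} prove the Main Theorem in rows $1$--$6$.

\section{Invariant curves and Galois symmetry}\label{Sec5}

The following is all that we need to know about curves on $M$.

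\begin{lemm}\label{common}
If $L\neq L'$ are cubic roots, then divisors $D\in|2L|$ and $D'\in|2L'|$ have no common component.
\end{lemm}

\ni{\bf Proof.} Otherwise $D=A+C$ and $D'=A+C'$, where $C,C'$ are effective of the same degree, at most $1$. The class of $C-C'$ is $2(L-L')$, of order $3$. Hence the degree is $1$, and $3C,3C'$ are distinct members of a linear system $|K_M+\epsilon|$ with $\epsilon$ torsion. Since $\chi(K_M+\epsilon)=1$, we get $h^1(M,-\epsilon)=h^1(M,K_M+\epsilon)>0$.

Give $\epsilon$ a flat unitary metric. The conjugate of a nonzero harmonic form in $\HH^1(M,-\epsilon)$ is a closed holomorphic $1$-form $\alpha\neq0$ with values in $\epsilon$. Then $\beta=i\alpha\wedge\bar\alpha$ is a closed real $2$-form on $M$. Its product with a K\"ahler form has positive integral, and $\beta\wedge\beta=0$. So $[\beta]$ is a nonzero class of square zero, which is impossible as $b_2(M)=1$.
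\qed

\ms

\ni{\bf Proof.} (of Theorem \ref{A}) The cubic roots are $L_i=L_0+i\tau$, $i=0,1,2$, with $\tau$ of order $3$. Suppose that there is a divisor $D_i\in|2L_i|$ for every $i$. Then $D_1+D_2\in|4L_0|$, and by Lemma \ref{common},
\begin{equation}\label{notsum}
D_1+D_2\ \mbox{ is not a sum of two members of }\ |2L_0|.
\end{equation}
Lemma \ref{basic}$(b)$ now gives $|2L_0|=\{D_0\}$. By symmetry $|2L_i|=\{D_i\}$ for all $i$.

Let $\phi$ be a Galois symmetry commuting with $g$. Since $\phi$ preserves the field of constants, it acts on $\Omega^1_{M/\bC}$ by $\phi^*(f_1\,df_2)=\phi^*f_1\,d\phi^*f_2$. So it fixes the class $K_M$ and acts semilinearly on $\HH^0(M,2K_M)$. Both $g$ and $\phi$ permute the cubic roots, and therefore preserve the divisor
$$D_0+D_1+D_2\in|2K_M|.$$
Let $u\in\HH^0(M,2K_M)$ be its equation. Then $g^*u=\lambda u$ with $\lambda\in\mu_3$, and $\phi^*u=cu$ with $c\neq0$. As $\phi^*\lambda=\lambda^2$, we have
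$$c\lambda u=g^*\phi^*u=\phi^*g^*u=\lambda^2cu.$$
Hence $\lambda=1$.

Write $u=st$, where $s\in\HH^0(M,2L_0)$ defines $D_0$ and $t\in\HH^0(M,4L_0)$ defines $D_1+D_2$. One of the three lifts $\tg$ of $g$ to $L_0$ fixes $s$. It fixes $u$, and so it fixes both $t$ and $s^2$. By Lemma \ref{weights}, the fixed subspace of $\HH^0(M,4L_0)$ is a line. Thus $D_1+D_2=2D_0$, contradicting \eqref{notsum}.
\qed

\section{The case of $\Aut(M)=C_3$ and $a=15$}\label{Sec6}

In this section $M$ lies in rows $7$--$12$, and $g$ generates $\Aut(M)=\oGamma/\Pi$. We check the two hypotheses of Theorem \ref{A}. Both come from the fact that $\omega\notin\ell=\bQ(\sqrt{-15})$.

\begin{lemm}\label{split}
The surface $M$ has exactly three cubic roots, and they are $g$-invariant.
\end{lemm}

\ni{\bf Proof.} Cubing is injective on $\ell^\times$, and $\bC^\times$ is divisible. So there is a homomorphism $r:\ell^\times\to\bC^\times$ with $r(y^3)=y$ for all $y$. Identify $\mathfrak D\otimes_\ell\bC$ with the algebra of $3\times3$ matrices. On $\mathfrak D$ the determinant is the reduced norm, with values in $\ell$. The homomorphism $x\mapsto x/r(\det x)$ lifts the subgroup $\mathfrak D^\times/\ell^\times=\oG(\ell)$ of ${\rm PGL}(3,\bC)$ to ${\rm SL}(3,\bC)$.

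In particular $\oGamma$ lifts, and acts on the restriction of $\cO_{P^2_\bC}(-1)$ to the ball. The cube of this bundle is equivariantly the canonical bundle. Dividing by $\Pi$ gives a $g$-invariant cubic root. The others differ from it by $\Pic(M)[3]\cong C_3$, on which an automorphism of order $3$ acts trivially.
\qed

\begin{lemm}\label{galois}
The surface $M$ has a Galois symmetry commuting with $g$.
\end{lemm}

\ni{\bf Proof.} We first find a Galois symmetry of $Y=B^2_\bC/\oGamma=M/\langle g\rangle$. The arithmetic group $\oGamma\subset\oG(\bQ)$ lies in a compact open subgroup $U\subset\oG(\bA_f)$, and $\oGamma=\oG(\bQ)\cap U$ by maximality. Thus $Y$ is a component of ${\rm Sh}_U$. The group $\oG(\bA_f)/\rho(\bG(\bA_f))$ is killed by $3$, because it embeds in $\prod_p\HH^1(\bQ_p,\ker\rho)$ and $\ker\rho$ has order $3$. Choose $\sigma\in\Aut(\bC/\ell)$ with $\sigma(\omega)=\omega^2$. By (F3), $\sigma^3$ acts on the scheme ${\rm Sh}_U$ and preserves every component. Since $\sigma^3(\omega)=\omega^2$, it induces a Galois symmetry $\psi$ of $Y$.

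Next we lift $\psi$. By (F2), $\oGamma$ acts freely outside a discrete subset of the ball, and it is the fundamental group of the smooth locus $Y^\circ$. Pullback by $\psi$ is a linear automorphism of
$$V=\HH^1_{\mbox{\scriptsize\'et}}(Y^\circ,\bZ/3)=\Hom(\oGamma,\bZ/3).$$
The nonzero vectors of $V$ classify connected normal cyclic triple covers of $Y$, \'etale over $Y^\circ$, with a chosen generator of the deck group. Since $\Hom(\Pi,\bZ/3)$ has dimension $1$ and $\oGamma/\Pi=C_3$, we have $\dim V\leq2$. The three planes $M_1,M_2,M_3$ in the class of $M$ (rows $7$--$9$ or rows $10$--$12$) give three distinct lines of $V$. So $\dim V=2$, and there is just one further line. Its cover is singular, because some nonzero character vanishes on a given point stabilizer $C_3\subset\oGamma$.

A cover and its pullback by $\psi$ are isomorphic as abstract schemes. The $M_j$ are regular, and by Table \ref{Tab} their Picard groups are pairwise non-isomorphic. Hence $\psi$ preserves every line of $V$, and acts by a scalar $e=\pm1$. This means that $\psi$ lifts to a Galois symmetry $\phi_j$ of each $M_j$ with
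$$\phi_j^{-1}g_j\phi_j=g_j^e,$$
where $g_j$ generates $\Aut(M_j)$ and $e$ does not depend on $j$.

To find $e$, take $M_1$ to be the plane in row $7$ or $10$. Then $\Pic(M_1)[7]=\HH^1(M_1,\mu_7)\cong C_7$. By transfer and (F1), its $g_1$-invariant part is $\HH^1(Y,\mu_7)=0$. So $g_1$ acts on it with order $3$. As $\Aut(C_7)$ is abelian, $g_1^e$ and $g_1$ act in the same way, whence $e=1$.
\qed

\ms

Theorem \ref{A} and Lemmas \ref{basic}$(a)$, \ref{split} and \ref{galois} give the following, which completes part $(a)$ of the Main Theorem.

\begin{coro}
In rows $7$--$12$, the sequence $\cO_M,-L,-2L$ is an exceptional collection for some $\Aut(M)$-invariant cubic root $L$.
\end{coro}

\section{The case of $\Aut(M)=C_3$ and class $\cC_2$}\label{Sec7}

\ni{\bf 7.1} We begin with the vanishing on triple covers. The determinant below is the classical one computing the Hessian of a cubic in Hesse form.

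\ms

\ni{\bf Proof.} (of Theorem \ref{B}) Let $g,h$ generate $\Aut(M_0)$. Their lifts $\tg,\hh$ have order $3$ by Lemma \ref{weights}. They also act on $\pi^*L_0$, and commute with the trace maps
$$\Tr:\HH^0(X,k\pi^*L_0)\to\HH^0(M_0,kL_0)$$
given by summing over the three sheets.

Suppose that $\HH^0(X,2\pi^*L_0)\neq0$. After multiplying $\tg$ by a scalar in $\mu_3$, we may assume that it fixes a nonzero section $x_0$ of $2\pi^*L_0$. Let $z_0$ span the line of $\tg$-invariants in $\HH^0(M_0,4L_0)$. For $i\in\bZ/3$, put $x_i=\hh^ix_0$ and $z_i=\hh^iz_0$. By Proposition \ref{P9}, there is a primitive cube root of unity $\zeta$ with
$$\tg x_i=\zeta^ix_i,\qquad \tg z_i=\zeta^{2i}z_i.$$
In particular $z_0,z_1,z_2$ are linearly independent. The products $x_0^2$ and $x_1x_2$ are $\tg$-invariant, so $\Tr(x_0^2)=az_0$ and $\Tr(x_1x_2)=bz_0$ for some $a,b\in\bC$. Applying powers of $\hh$, we obtain
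$$\big(\Tr(x_ix_j)\big)_{i,j}=\begin{pmatrix}az_0&bz_2&bz_1\\ bz_2&az_1&bz_0\\ bz_1&bz_0&az_2\end{pmatrix}.$$
Locally on $M_0$ this matrix is $\Xi\,\Xi^{T}$, where the $i$-th row of $\Xi$ lists the values of $x_i$ on the three sheets. The sum of that row is $\Tr(x_i)\in\HH^0(M_0,2L_0)$, which vanishes by Proposition \ref{P9}. Hence $\det\Xi=0$, and
\begin{equation}\label{Hesse}
(a^3+2b^3)\,z_0z_1z_2-ab^2\,(z_0^3+z_1^3+z_2^3)=0.
\end{equation}

If $a\neq0$, the two coefficients in \eqref{Hesse} are not both zero. The image of the rational map $(z_0:z_1:z_2)$ then lies in a cubic of the Hesse pencil, which is smooth or a union of three lines. The image is irreducible and lies in no line. So $M_0$ dominates an elliptic curve, contrary to $q(M_0)=0$.

Therefore $a=0$, and $\Tr(x_0)=\Tr(x_0^2)=0$. Divide $x_0$ by the pullback of a nonzero rational section of $2L_0$. This gives $f\in\bC(X)^\times$ with $\Tr(f)=\Tr(f^2)=0$. The first equality shows that $f\notin\bC(M_0)$, and by Newton's identities the two together give $f^3\in\bC(M_0)$. Thus $\bC(X)/\bC(M_0)$ is a Kummer extension, and the \'etale cover $\pi$ is cyclic. This is impossible, since $\HH_1(M_0,\bZ)$ has no quotient $C_3$.
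\qed

\ms

\ni{\bf 7.2} It remains to find such a cover for the last three rows.

\ms

\ni{\bf Proof.} (of part $(b)$ of the Main Theorem) Let $M=B^2_\bC/\Pi$ lie in rows $13$--$15$, and let $M_0=B^2_\bC/\Pi_0$ be the plane in row $4$. By (F1), $\Pi$ and $\Pi_0$ are distinct subgroups of index $9$ in the same $\oGamma$. Moreover $\Pi_0$ is normal, with quotient $G=\Aut(M_0)=C_3\times C_3$, and $N=N_{\oGamma}(\Pi)$ has index $3$.

The image of $\Pi$ in $G$ is nontrivial, and it is cyclic because the $3$-part of $\HH_1(M,\bZ)$ is cyclic. Call it $\langle g\rangle$. Then $\Delta=\Pi\cap\Pi_0$ has index $3$ in $\Pi$, hence also in $\Pi_0$. Put $X=B^2_\bC/\Delta$, and let $\pi:X\to M_0$ be the projection.

The group $N$ normalizes $\Delta$. The group $\Pi_0$ does not, since $\HH_1(M_0,\bZ)$ has no quotient $C_3$. So $\Pi_0\not\subset N$, and $N\Pi_0=\oGamma$ because $N$ has prime index. It follows that $N/\Delta\to G$ is a surjection of groups of order $9$, hence an isomorphism. The action of $G$ therefore lifts to $X$, with
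$$M=X/\langle g\rangle,\qquad \Aut(M)=G/\langle g\rangle,$$
and $\langle g\rangle$ acts freely on $X$.

Each of the three lifts $\tg$ of $g$ to $L_0$ has order $3$ and acts on $\pi^*L_0$. The quotient $L_{\tg}=\pi^*L_0/\langle\tg\rangle$ is a cubic root on $M$. These three roots are distinct. Indeed, an isomorphism between two of them pulls back to an automorphism of $\pi^*L_0$ intertwining the two lifts, and such an automorphism is a constant. Since $\Pic(M)[3]\cong C_3$, there are no other cubic roots. By Theorem \ref{B},
$$\HH^0(M,2L_{\tg})\subset\HH^0(X,2\pi^*L_0)=0.$$
So every cubic root gives an exceptional collection, by Lemma \ref{basic}$(a)$.

Finally, let $h\in G\setminus\langle g\rangle$. The automorphism of $M$ induced by $h$ carries $L_{\tg}$ to $L_{\hh\tg\hh^{-1}}$, and $\hh\tg\hh^{-1}=\omega^{\pm1}\tg$ by Proposition \ref{P9}. Hence it permutes the three cubic roots cyclically.
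\qed

\end{document}
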